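\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\mz}{\mathcal{Z}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\avg}[1]{\langle #1 \rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bsd}{\beta_{\mathrm{sd}}}

\begin{document}
\title[Wilson loops at moderate coupling]{Wilson loops in Ising lattice gauge theory at moderate coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The logarithm of the Wilson loop expectation in 4D $\zz_2$ lattice gauge theory is estimated for every loop and every inverse coupling strength $\beta\ge 0.6$. The perimeter law holds throughout this range, and for large squares the expectation is within constant factors of an exact exponential of the perimeter. The transition is conjectured to occur at $\beta\approx 0.44$, while the available cluster expansion estimates assume $\beta>3.3$. The proof uses no series expansion in a small parameter. Its main input is a bound on the number of closed surfaces, derived from self-duality.
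\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Ising lattice gauge theory, introduced by Wegner~\cite{wegner}, is the simplest lattice gauge theory with a phase transition. Its two phases are distinguished by Wilson loop expectations. At strong coupling these decay exponentially in the area enclosed by the loop, and at weak coupling they decay exponentially in its length. In dimension three the passage from the area law to the perimeter law is known to be sharp, through duality with the Ising model \cite{ds23, aizenman25}. In dimension four the model is its own dual. The passage is conjectured to take place at the self-dual point \cite[Conjecture 1]{ds26}, but the rigorous estimates apply only far from that point.

Perturbative results for this model go back at least to \cite{mm79}. Chatterjee \cite{chatterjee} found the leading behavior of Wilson loop expectations in dimension four as the coupling tends to zero, and his theorem was extended to other finite groups in \cite{cao, flv}. Forsstr\"om and Viklund \cite{fv23} then obtained much finer estimates from a cluster expansion. This paper proves estimates of this kind in a considerably larger range of couplings, by an argument that is not perturbative.

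\subsection{Main result}
We use the normalization of \cite{chatterjee}. Let $P_N$ be the set of plaquettes of the cube $B_N:=[-N,N]^4\cap\zz^4$. A configuration $\sigma$ assigns a spin $\sigma_e\in\{-1,1\}$ to each edge of $B_N$, and $\sigma_p$ denotes the product of the spins around the plaquette $p$. The theory with free boundary condition at inverse coupling strength $\beta>0$ gives $\sigma$ a probability proportional to $\exp(\beta\sum_{p\in P_N}\sigma_p)$. Expectations are written $\avg{\cdot}_{N,\beta}$. The self-dual point is
\[
\bsd:=\tfrac12\log(1+\sqrt2)=0.4406\ldots
\]

A generalized loop is a finite set $\gamma$ of edges in which every vertex has even degree. Its length $\ell$ is the number of its edges, and $W_\gamma:=\prod_{e\in\gamma}\sigma_e$. By the Griffiths inequalities, $\avg{W_\gamma}_{N,\beta}$ increases with $N$ to a limit $\avg{W_\gamma}_\beta>0$, which is invariant under lattice symmetries and nondecreasing in $\beta$. The main theorem of \cite{chatterjee} states that for all sufficiently large $\beta$,
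\begin{equation}\label{old}
|\avg{W_\gamma}_\beta-e^{-2\ell e^{-12\beta}}|\le C_1\bigl(e^{-2\beta}+\sqrt{\ell_0/\ell}\,\bigr)^{C_2},
\end{equation}
where $\ell_0$ counts the edges of $\gamma$ that share a plaquette with another edge of~$\gamma$.

The distance between two cells will mean the $\ell^\infty$ distance between their centers. A \emph{side} of $\gamma$ is a maximal straight segment contained in $\gamma$. For $e\in\gamma$, let $r(e)$ be the distance from $e$ to the nearest edge of $\gamma$ on a different side.

\begin{thm}\label{main}
There are positive universal constants $C_1$ and $C_2$ such that the following holds for every $\beta\ge0.6$. For any nonempty generalized loop $\gamma$ of length $\ell$,
\begin{equation}\label{main1}
|\log\avg{W_\gamma}_\beta+2\ell e^{-12\beta}|\le C_1\ell e^{-20\beta}.
\end{equation}
Moreover, there is a number $v(\beta)>0$, not depending on $\gamma$, such that
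\begin{equation}\label{main2}
|\log\avg{W_\gamma}_\beta+v(\beta)\ell|\le C_1\ell_*e^{-12\beta},\qquad \ell_*:=\sum_{e\in\gamma}\exp(-C_2r(e)).
\end{equation}
In additive form,
\begin{equation}\label{main3}
|\avg{W_\gamma}_\beta-e^{-2\ell e^{-12\beta}}|\le C_1e^{-8\beta},\qquad |\avg{W_\gamma}_\beta-e^{-v(\beta)\ell}|\le C_1\frac{\ell_*}{\ell}.
\end{equation}
\end{thm}

When $\beta$ is close to $0.6$, the content of \eqref{main1} is the perimeter law, for all loops. The estimate \eqref{main2} identifies the exact rate. For an $R\times T$ rectangle with $R\le T$ we have $\ell_*=O(1+Te^{-C_2R})$. Hence $\avg{W_\gamma}_\beta$ lies between two constant multiples of $e^{-v(\beta)\ell}$ whenever $T\le e^{C_2R}$. The same is true for the dilates of any fixed loop. In particular, the second error in \eqref{main3} tends to zero at fixed $\beta$ as the loop is dilated, which the bound in \eqref{old} does not.

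The closest earlier work is \cite{fv23}, where the parameter is half of ours. In our units, the version cited assumes $\beta>\log20+1/3\approx3.33$. Under that assumption it proves \eqref{main1} together with the next term of the expansion, and the existence of the rate $v(\beta)$ for rectangles. That next term shows that the orders $e^{-20\beta}$ and $e^{-8\beta}$ above are optimal. The contribution of Theorem~\ref{main} is thus the range of $\beta$. In terms of the weight $e^{-2\beta}$ of a negative plaquette, the range grows from $0.0013$ to $0.301$, and the conjectured limit is $0.414$.

The method also applies on the other side of the transition. For earlier bounds of this type, based on correlation identities, see \cite{so83}.

\begin{thm}\label{area}
If $\beta\le0.31$ and $\gamma$ is an $R\times T$ rectangle, then $\avg{W_\gamma}_\beta\le0.994^{RT}$.
\end{thm}

Both theorems rest on a count of surfaces. A minimal closed surface can be built one plaquette at a time with at most five choices at each step, as in \cite{dkp}. The resulting bound $5^n$ makes the Peierls sum converge only for $\beta>0.80$. We replace it by $3.31^n$. To do this, we explore a random surface at the self-dual point, where duality bounds the density of negative plaquettes, and show that no outcome of the exploration can be too unlikely. Counting objects through lower bounds on their probabilities is Kesten's method for lattice animals \cite{kesten}. It was applied to minimal cutsets in \cite{est}. The exploration is a randomized surface version of the backbone of a random current \cite{aizenman82}.

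\subsection{Open problems}
One would like Theorem \ref{main} for all $\beta>\bsd$, with constants allowed to depend on $\beta$, and the area law for all $\beta<\bsd$. This is not proved here, and the interval $0.31<\beta<0.6$ remains open. Up to rounding, the whole loss is the factor $0.73$ in Lemma \ref{step}. That number can probably be increased. However, the quantity it bounds is strictly less than one, so reaching $\bsd$ will require a further idea.

\subsection{Organization of the paper}
Section \ref{closedsec} describes the model in terms of closed sets of plaquettes. The surface count and Theorem \ref{area} are proved in Section \ref{countsec}. Section \ref{infsec} shows that a plaquette far from a loop has little influence on the logarithm of its expectation, and removes the dependence on boundary conditions. Theorem \ref{main} is deduced in Section \ref{proofsec}.

\section{Closed sets of plaquettes}\label{closedsec}

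\subsection{Closed sets and circuits}
Write $P(e)$ for the six plaquettes containing an edge $e$, and $\partial c$ for the six faces of a $3$-cell $c$. For a finite set $U$ of edges, let $dU$ be the set of plaquettes with an odd number of edges in $U$. For a finite set $F$ of plaquettes, let $dF$ be the set of $3$-cells with an odd number of faces in $F$. We call $F$ \emph{closed} if $dF=\emptyset$. Braces around singletons will often be omitted. Thus $de=P(e)$, and $dp$ consists of four $3$-cells.

Every $k$-cell has a dual $(4-k)$-cell with the same center in the lattice $(\zz+\frac12)^4$. This correspondence, denoted by $*$, turns $d$ into the boundary operator modulo $2$. It follows that:
\begin{itemize}
\item[(P)] If $F$ is closed and $*F$ lies in a subcomplex $X$ of the dual lattice with $H_2(X;\zz_2)=0$, for example a box, then $F=dU$ for a finite set $U$ with $*U$ in $X$.
\end{itemize}

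Let $\gamma$ be a generalized loop, or the set of edges of an infinite straight line. For a closed set $F=dU$, put
\[
\chi_\gamma(F):=(-1)^{|U\cap\gamma|}.
\]
Two choices of $U$ differ by the edge boundary of a finite set of vertices, which contains an even number of edges of $\gamma$. So $\chi_\gamma$ is well defined, and it is a character of the group of closed sets under the symmetric difference $\triangle$. We say that $F$ is \emph{odd} if $\chi_\gamma(F)=-1$.

A \emph{circuit} is a minimal nonempty closed set. Every closed set is a disjoint union of circuits, so every odd closed set contains an odd circuit.

\begin{lmm}\label{geom}
Let $S$ be a circuit. Then either $S=P(e)$ for some edge $e$, or $|S|\ge10$. If $S$ is odd, each of its plaquettes is within distance $|S|$ of $\gamma$.
\end{lmm}
\begin{proof}
Let $X$ be the smallest box containing the connected surface $*S$, and let $s_1,\dots,s_4$ be its side lengths. Exactly $\sum s_i$ of the hyperplanes $\{z_i=k\}$, $k\in\zz$, meet $X$. Each of them cuts $*S$ in a nonempty lattice graph with even degrees, and so meets at least four of its plaquettes. Each dual plaquette is met by two such hyperplanes. Hence $|S|\ge2\sum s_i$. By (P), $S=dU$ with $*U$ in $X$. If $S$ is odd then $U$ meets $\gamma$, which gives the second claim.

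Suppose that $|S|\le9$. Then $\sum s_i\le4$ and $X$ contains a $3$-cell, so $X$ is a $3$-cell, a union of two $3$-cells, or a $4$-cell. In the last case $*U$ may be replaced by its complement among the eight facets of $X$. So we may assume that $k:=|U|\le4$. Two edges lie in at most one common plaquette. Therefore $|S|\ge6k-k(k-1)$, which forces $k=1$.
\end{proof}

\subsection{Two ferromagnetic representations}
Fix $x\in(0,1)$. For a finite set $\Lambda$ of plaquettes and a finite set $\Gamma$ of $3$-cells, let
\[
Z_\Lambda(\Gamma):=\sum_{F\subseteq\Lambda,\ dF=\Gamma}x^{|F|},\qquad Z_\Lambda:=Z_\Lambda(\emptyset).
\]
Let $\pp_\Lambda$ be the probability measure giving mass $x^{|F|}/Z_\Lambda$ to each closed $F\subseteq\Lambda$, and let $\ee_\Lambda$ be its expectation. For $p\in\Lambda$,
\begin{equation}\label{hdef}
\pp_\Lambda(p\notin F)=\frac1{1+xh_\Lambda(p)},\qquad\text{where } h_\Lambda(p):=\frac{Z_{\Lambda\setminus p}(dp)}{Z_{\Lambda\setminus p}}.
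\end{equation}

A ferromagnet is a finite system of $\pm1$ spins with weight $\exp(\sum_AJ_A\sigma_A)$, where $\sigma_A:=\prod_{i\in A}\sigma_i$ and $J_A\ge0$. The Griffiths inequalities \cite[Section 3.8]{frv} state that $\avg{\sigma_A}\ge0$ and $\avg{\sigma_A\sigma_B}\ge\avg{\sigma_A}\avg{\sigma_B}$. They imply that $\avg{\sigma_A}$ is nondecreasing in the couplings, and they persist when couplings tend to infinity. We will apply them to two different ferromagnets.

The first is the gauge theory itself. Let $x=e^{-2\beta}$ and $\Lambda\subseteq P_{N-2}$. Condition the theory on $B_N$ on the event that $\sigma_p=1$ for all $p\notin\Lambda$, which amounts to sending those couplings to infinity. The set $F:=\{p:\sigma_p=-1\}$ is then closed. By (P), every closed subset of $\Lambda$ arises, and by linearity each arises from the same number of configurations. So $F$ has law $\pp_\Lambda$. A generalized loop in $B_N$ bounds a surface in $B_N$, so $W_\gamma$ is determined by $F$ and equals $\chi_\gamma(F)$. Consequently,
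\begin{equation}\label{compare}
\avg{W_\gamma}_\beta\le\ee_\Lambda\chi_\gamma.
\end{equation}

Call a function of $F$ \emph{positive definite} if it is a finite linear combination, with nonnegative coefficients, of the functions $(-1)^{|F\cap A|}$ for finite sets $A$. These functions are products of spins, so
\begin{equation}\label{g1}
\ee_\Lambda(fg)\ge\ee_\Lambda f\,\ee_\Lambda g\qquad\text{for positive definite $f$ and $g$.}
\end{equation}
Products of positive definite functions are positive definite. For $t\in[0,1]$,
\[
t^{|F\cap A|}=\prod_{p\in A}\Bigl(\frac{1+t}2+\frac{1-t}2(-1)^{|F\cap\{p\}|}\Bigr).
\]
Hence $1_{\{F\cap A=\emptyset\}}$ is positive definite, and so is
\[
\frac1{m+|F\cap A|}=\int_0^1t^{m-1+|F\cap A|}\,dt\qquad(m\ge1).
\]
Conditioning $\pp_\Lambda$ on $F\cap A=\emptyset$ yields $\pp_{\Lambda\setminus A}$. By \eqref{g1}, $\ee_\Lambda f$ is therefore nonincreasing in $\Lambda$ when $f$ is positive definite. It follows that as $\Lambda$ exhausts the lattice, $\pp_\Lambda$ converges locally to a measure $\pp$ that is invariant under all lattice symmetries. We write $\ee$ for its expectation.

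The second ferromagnet has a spin $\tau_c$ on each $3$-cell of a large box, and weight $\prod_{p\in\Lambda}(1+x\prod_{c\in dp}\tau_c)$. Since $3$-cells are dual to edges, this is the gauge theory on the dual lattice with coupling $\tanh^{-1}x$ on $*\Lambda$ and zero elsewhere. Expanding the weight gives
\begin{equation}\label{high}
\Bigl\langle\prod_{c\in\Gamma}\tau_c\Bigr\rangle=\frac{Z_\Lambda(\Gamma)}{Z_\Lambda}.
\end{equation}
In particular,
\begin{equation}\label{g2}
Z_\Lambda(\Gamma)\le Z_\Lambda,\qquad Z_\Lambda(\Gamma)Z_\Lambda(\Gamma')\le Z_\Lambda(\Gamma\triangle\Gamma')Z_\Lambda.
\end{equation}

\section{Counting surfaces by self-duality}\label{countsec}
From now on, let
\[
y:=\sqrt2-1=e^{-2\bsd}=\tanh\bsd,\qquad x_*:=0.73\,y=0.30237\ldots
\]

\subsection{Estimates at the self-dual point}
The first lemma is a form of the familiar bound on the energy at the self-dual point.

\begin{lmm}\label{density}
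If $x=y$, then $\pp(p\in F)\le y^2\,\pp(p\notin F)$ for every plaquette $p$.
\end{lmm}
\begin{proof}
Take $\Lambda\ni p$ and write $h=h_\Lambda(p)$. The number $u:=\avg{\sigma_p}_{\bsd}$ is the same for all plaquettes. By \eqref{hdef} and \eqref{compare},
\[
u\le\pp_\Lambda(p\notin F)-\pp_\Lambda(p\in F)=\frac{1-yh}{1+yh}.
\]
The second ferromagnet is obtained from the theory at $\bsd$ on a large cube of the dual lattice by setting some couplings to zero. So \eqref{high} gives
\[
u\ge\frac{Z_\Lambda(dp)}{Z_\Lambda}=\frac{y+h}{1+yh}.
\]
Together these give $h\le(1-y)/(1+y)=y$. Now use \eqref{hdef} and let $\Lambda$ increase.
\end{proof}

The next lemma bounds the cost of one step of the exploration.

\begin{lmm}\label{step}
Let $x=y$, and let $p$ and $q$ be distinct faces of a $3$-cell $c$. Then
\[
\ee\biggl(\frac{1_{\{p\notin F\}}}{1+|F\cap\partial c|}\,\biggm|\,q\notin F\biggr)\ge0.73.
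\]
\end{lmm}
\begin{proof}
By \eqref{g1} and Lemma \ref{density}, $\pp(F\cap\partial c=\emptyset)>0$. For $A\subseteq\partial c$, let
\[
w(A):=\frac{\pp(F\cap\partial c=A)}{\pp(F\cap\partial c=\emptyset)}=\lim_\Lambda y^{|A|}\frac{Z_{\Lambda\setminus\partial c}(dA)}{Z_{\Lambda\setminus\partial c}}.
\]
This vanishes if $|A|$ is odd. By \eqref{g2}, $w(A\cup A')\ge w(A)w(A')$ when $A$ and $A'$ are disjoint. By symmetry, $w$ takes one value $a$ on pairs of adjacent faces and one value $b$ on pairs of opposite faces.

Let $t:=4a+b$ be the total weight of the pairs containing $q$. Let $s$ be the total weight of the five sets of size four that avoid $q$. Each of these five sets splits into two adjacent pairs. Four of them also split into an adjacent and an opposite pair, and the fifth also splits into two opposite pairs. With $M:=\max\{a,b\}$, this gives
\begin{equation}\label{st1}
s\ge4aM+M^2\ge Mt\ge t^2/5.
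\end{equation}

By symmetry, the sets of size $k$ containing $q$ carry the fraction $k/6$ of the weight of all sets of size $k$. So the pairs avoiding $q$ have total weight $2t$, and the sets of size four containing $q$ have total weight $2s$. Since $y^2<0.1716$, Lemma \ref{density} gives $t+2s\le0.1716\,(1+2t+s)$, that is,
\begin{equation}\label{st2}
0.6568\,t+1.8284\,s\le0.1716.
\end{equation}
If $t\ge0.232$, then by \eqref{st1} the left side of \eqref{st2} exceeds $0.172$. Hence $t<0.232$. Also, \eqref{st2} implies that $s\le0.094-0.359\,t$.

The four faces other than $p$ and $q$ contain at least four adjacent pairs and at least one opposite pair. Keeping only the contributions of these pairs and of the empty set, we find that the conditional expectation is at least
\[
\frac{1+t/3}{1+2t+s}\ge\frac{1+t/3}{1.094+1.641\,t}.
\]
The right side is decreasing in $t$, and equals $0.7305\ldots$ at $t=0.232$.
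\end{proof}

\subsection{A random exploration}
Fix an enumeration of all $3$-cells, and a finite set $\Gamma$ of $3$-cells. Given a sequence $\bp=(p_1,\dots,p_n)$ of distinct plaquettes, write $|\bp|:=n$ and $K_i:=\{p_1,\dots,p_i\}$. We call $\bp$ a \emph{run} for $\Gamma$ if $dK_n=\Gamma$ and, for $1\le i\le n$, the set $\Gamma\triangle dK_{i-1}$ is nonempty and $p_i$ is a face of its first element $c_i$. For a run, put $m_i:=|(K_n\setminus K_{i-1})\cap\partial c_i|\ge1$ and
\[
\nu(\bp):=\prod_{i=1}^n\frac1{m_i},\qquad f_\bp(F):=\prod_{i=1}^n\frac{1_{\{p_i\notin F\}}}{m_i+|F\cap\partial c_i|}.
\]
The function $f_\bp$ is positive definite, and $0\le f_\bp\le\nu(\bp)$.

A finite set $H$ with $dH=\Gamma$ generates a random run as follows. As long as $dK_{i-1}\ne\Gamma$, choose $p_i$ uniformly among the faces of $c_i$ in $H\setminus K_{i-1}$. There is such a face, because $c_i\in\Gamma\triangle dK_{i-1}=d(H\setminus K_{i-1})$. If $\bp$ is a run contained in $H$, then $H\setminus K_n$ is closed, and $\bp$ is produced with probability $f_\bp(H\setminus K_n)$. For each $H$ these probabilities add up to one. Multiplying by $x^{|H|}$ and summing over $H\subseteq\Lambda$, we obtain
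\begin{equation}\label{runid}
\frac{Z_\Lambda(\Gamma)}{Z_\Lambda}=\sum_{\bp\text{ in }\Lambda}x^{|\bp|}\,\ee_\Lambda f_\bp\qquad\text{for every } x\in(0,1).
\end{equation}

The following statement is purely combinatorial, although its proof uses the measure $\pp$.

\begin{thm}\label{count}
For any finite $\Gamma$, the sum over all runs for $\Gamma$ satisfies
\[
\sum_\bp x_*^{|\bp|}\nu(\bp)\le(1+y^2)^{|\Gamma|}.
\]
\end{thm}
\begin{proof}
Take $x=y$. By \eqref{runid}, \eqref{g2} and Fatou's lemma, $\sum_\bp y^{|\bp|}\ee f_\bp\le1$. So it suffices to show that every run of length $n$ satisfies
\begin{equation}\label{runlow}
\ee f_\bp\ge0.73^n(1+y^2)^{-|\Gamma|}\nu(\bp).
\end{equation}
Define the positive definite functions
\[
g_i(F):=\frac{1_{\{p_i\notin F\}}}{1+|F\cap\partial c_i|},\qquad G_i:=g_1\cdots g_i,\qquad G_0:=1.
\]
Since $m+k\le m(1+k)$ for $m\ge1$ and $k\ge0$, we have $f_\bp\ge\nu(\bp)G_n$.

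First, suppose that $c_i$ has a face $q\in K_{i-1}$. Then $G_{i-1}$ vanishes when $q\in F$. The measure $\pp(\,\cdot\mid q\notin F)$ is the limit of $\pp_{\Lambda\setminus q}$, so it satisfies \eqref{g1}. By Lemma \ref{step},
\[
\ee G_i\ge\ee G_{i-1}\,\ee(g_i\mid q\notin F)\ge0.73\,\ee G_{i-1}.
\]

Next, suppose that $c_i$ has no face in $K_{i-1}$. Then $c_i\in\Gamma$. This case occurs at most once for each cell of $\Gamma$, because at later steps $c_i$ has the explored face $p_i$. Let $q\ne p_i$ be any face of $c_i$. By \eqref{g1} and Lemmas \ref{density} and \ref{step},
\[
\ee G_i\ge\ee G_{i-1}\,\pp(q\notin F)\,\ee(g_i\mid q\notin F)\ge\frac{0.73}{1+y^2}\,\ee G_{i-1}.
\]
Combining these inequalities for $i=1,\dots,n$ gives \eqref{runlow}.
\end{proof}

\subsection{Consequences}
When $\Gamma=dp$, the bound in Theorem \ref{count} is $(1+y^2)^4<2$. Since $2x_*<1$, the runs for $dp$ satisfy
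\begin{equation}\label{single}
\sum_\bp x_*^{|\bp|+1}\nu(\bp)\le1.
\end{equation}

\begin{cor}\label{circuits}
A given plaquette belongs to at most $x_*^{-n}<3.31^n$ circuits of size $n$.
\end{cor}
\begin{proof}
Let $S\ni p$ be a circuit, and explore $H=S\setminus p$ with $\Gamma=dp$. The final explored set, together with $p$, is a closed subset of $S$, and so it equals $S$. Hence the weights $\nu(\bp)$ of the runs that enumerate $S\setminus p$ add up to one. Now \eqref{single} gives $\sum_{S\ni p}x_*^{|S|}\le1$.
\end{proof}

\begin{cor}\label{local}
Let $x\le x_*$, $p\in\Lambda$ and $\rho\ge0$. If $\Delta:=\{q\in\Lambda:\dist(p,q)\le\rho\}$, then
\[
\log\frac{\pp_\Delta(p\notin F)}{\pp_\Lambda(p\notin F)}\le(x/x_*)^{\max\{6,\rho\}}.
\]
\end{cor}
\begin{proof}
Apply \eqref{runid} with $\Gamma=dp$ to $\Lambda\setminus p$ and to $\Delta\setminus p$. Since $\ee_{\Lambda\setminus p}f_\bp\le\ee_{\Delta\setminus p}f_\bp$, we get
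\[
x\bigl(h_\Lambda(p)-h_\Delta(p)\bigr)\le\sum_\bp x^{|\bp|+1}\nu(\bp),
\]
where the sum is over the runs in $\Lambda\setminus p$ that are not contained in $\Delta$. In such a run, each $p_i$ shares a $3$-cell with $p$ or with an earlier plaquette. So $\dist(p,p_i)\le i$, and thus $|\bp|>\rho$. The run and $p$ together form a nonempty closed set, so $|\bp|+1\ge6$ by Lemma \ref{geom}. The claim follows from \eqref{single} and \eqref{hdef}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{area}]
Place the gauge theory on the dual lattice and take $x=\tanh\beta$. Then $x\le\tanh0.31<0.3005<0.994\,x_*$. By \eqref{high}, $\avg{W_\gamma}_{N,\beta}=Z_\Lambda(\Gamma)/Z_\Lambda$, where $*\Gamma=\gamma$ and $*\Lambda$ is the set of plaquettes of the cube. Every run for $\Gamma$ is dual to a surface with boundary $\gamma$. Projecting onto the plane of $\gamma$ shows that its length is at least $RT$. By \eqref{runid} and Theorem~\ref{count},
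\[
\avg{W_\gamma}_\beta\le(1+y^2)^{2(R+T)}\,0.994^{RT}.
\]
By the Griffiths inequalities, the expectation for a $kR\times kT$ rectangle is at least $\avg{W_\gamma}_\beta^{k^2}$. Apply the last display to that rectangle, take the root of order $k^2$, and let $k\to\infty$.
\end{proof}

\section{Decay of influence}\label{infsec}
In the rest of the paper we assume that $x=e^{-2\beta}\le0.302$. This range contains a neighborhood of $\beta=0.6$, since $e^{-1.2}=0.30119\ldots$ The letters $C$ and $\kappa$ denote positive universal constants that need not be the same at each occurrence. Since $0.302<x_*$,
\begin{equation}\label{tail}
\sum_{n\ge\max\{6,m\}}(x/x_*)^n\le Cx^6e^{-\kappa m}\qquad\text{for all }m\ge0.
\end{equation}

\subsection{The random-cluster representation}
We use the coupling of Grimmett and Janson \cite{gj}. Its version for the plaquette random-cluster model is discussed in \cite{fv25}, with further references. Let $F$ have law $\pp_\Lambda$. Independently, let $\xi$ contain each plaquette of $\Lambda$ independently with probability $x$, and put $\omega:=F\cup\xi$. We continue to write $\pp_\Lambda$ for the joint law. If $\mz(\omega)$ denotes the group of closed subsets of $\omega$, then the pair $(F,\omega)$ has probability
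\[
Z_\Lambda^{-1}x^{|\omega|}(1-x)^{|\Lambda\setminus\omega|}\,1_{\{F\in\mz(\omega)\}}.
\]
So $F$ is uniform on $\mz(\omega)$ given $\omega$. Conditioning on $\omega\subseteq\Lambda'$ gives $\pp_{\Lambda'}$.

The ratio $|\mz(\omega\cup p)|/|\mz(\omega\setminus p)|$ equals $2$ if $p$ belongs to a closed subset of $\omega\cup p$, and equals $1$ otherwise. Accordingly, given $\omega\setminus p$, the probability that $p\in\omega$ is $2x/(1+x)$ or $x$. In particular,
\begin{equation}\label{dom}
\pp_\Lambda(A\subseteq\omega)\le(2x)^{|A|}.
\end{equation}
This conditional probability is nondecreasing in $\omega\setminus p$. By \cite[Section 2.2]{grimmett}, it follows that the law of $\omega$ satisfies the FKG inequality, and that for any $\Delta\subseteq\Lambda$ the conditional law of $\omega\cap\Delta$ is stochastically increasing in $\omega\setminus\Delta$.

Let $\gamma$ be a nonempty generalized loop or a line, and let $V$ be the decreasing event that $\omega$ has no odd closed subset. On $V^c$, exactly half of the elements of $\mz(\omega)$ are odd. Therefore $\ee_\Lambda\chi_\gamma=\pp_\Lambda(V)>0$. Define
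\[
\Phi_\Lambda(\gamma):=-\log\ee_\Lambda\chi_\gamma.
\]
By the FKG inequality, this is nondecreasing in $\Lambda$. For infinite $\Lambda$, define $\Phi_\Lambda(\gamma)$ as the supremum over finite subsets. We drop the subscript when $\Lambda$ is the set of all plaquettes. If no $3$-cell has faces in both $\Lambda$ and $\Lambda'$, then $\pp_{\Lambda\cup\Lambda'}$ is the product of $\pp_\Lambda$ and $\pp_{\Lambda'}$, and so
\begin{equation}\label{add}
\Phi_{\Lambda\cup\Lambda'}(\gamma)=\Phi_\Lambda(\gamma)+\Phi_{\Lambda'}(\gamma).
\end{equation}

\subsection{Deleting plaquettes}
The next estimate takes the place of the cluster expansion. The event $V$ is exponentially unlikely, so we need a Peierls bound that remains valid after conditioning on a decreasing event.

\begin{thm}\label{delete}
For any sets of plaquettes $\Lambda'\subseteq\Lambda$,
\[
\Phi_{\Lambda'}(\gamma)\le\Phi_\Lambda(\gamma)\le\Phi_{\Lambda'}(\gamma)+Cx^6\sum_{p\in\Lambda\setminus\Lambda'}e^{-\kappa\dist(p,\gamma)}.
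\]
\end{thm}
\begin{proof}
It suffices to prove the upper bound when $\Lambda$ is finite and $\Lambda'=\Lambda\setminus p$. Let $D:=\dist(p,\gamma)$. Take $\rho\in[0,D/2]$, to be chosen below, and let $\Delta$ be as in Corollary \ref{local}. Let $V'\supseteq V$ be the event that $\omega\setminus\Delta$ has no odd closed subset, and put $\epsilon:=\pp_\Lambda(V^c\mid V')$. Since $\pp_{\Lambda\setminus p}(V)=\pp_\Lambda(V\mid p\notin\omega)$, Bayes' rule gives
\[
\frac{\pp_{\Lambda\setminus p}(V)}{\pp_\Lambda(V)}=\frac{\pp_\Lambda(p\notin\omega\mid V)}{\pp_\Lambda(p\notin\omega)}\le\frac1{1-\epsilon}\,\frac{\pp_\Lambda(p\notin\omega\mid V')}{\pp_\Lambda(p\notin\omega)}.
\]
The event $V'$ depends only on $\omega\setminus\Delta$, so by stochastic monotonicity the last numerator is at most $\pp_\Delta(p\notin\omega)$. Under both $\pp_\Delta$ and $\pp_\Lambda$, the probability that $p\notin\omega$ is $1-x$ times the probability that $p\notin F$. Corollary \ref{local} now yields
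\begin{equation}\label{onep}
\Phi_\Lambda(\gamma)-\Phi_{\Lambda\setminus p}(\gamma)\le-\log(1-\epsilon)+(x/x_*)^{\max\{6,\rho\}}.
\end{equation}

To bound $\epsilon$, observe that $\epsilon=2\,\pp_\Lambda(F\text{ is odd}\mid V')$. If $F$ is odd and $V'$ occurs, then $F$ contains an odd circuit $S$ that meets $\Delta$. On the event $\{S\subseteq F\}$, the map $(F,\xi)\mapsto(F\setminus S,\xi)$ is injective, divides probabilities by $x^{|S|}$, and sends $V'$ into $V'$. Hence $\pp_\Lambda(S\subseteq F\mid V')\le x^{|S|}$. By Lemma \ref{geom}, an odd circuit meeting $\Delta$ has size at least $\max\{6,D/2\}$. Since $|\Delta|\le C(1+D)^4$, Corollary \ref{circuits} and \eqref{tail} give
\[
\epsilon\le2|\Delta|\sum_{n\ge\max\{6,D/2\}}(x/x_*)^n\le Cx^6e^{-\kappa D}.
\]

If $D$ exceeds a suitable universal constant, take $\rho=D/2$. The last bound then shows that $\epsilon\le1/2$. Otherwise take $\rho=0$. Then $\Delta=\{p\}$, and
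\[
\epsilon\le\pp_\Lambda(p\in\omega\mid V')\le\frac{2x}{1+x}<\frac12.
\]
In both cases $-\log(1-\epsilon)\le2\epsilon$, and the right side of \eqref{onep} is at most $Cx^6e^{-\kappa D}$.
\end{proof}

For a generalized loop of length $\ell$, the choice $\Lambda'=\emptyset$ gives
\begin{equation}\label{perim}
\Phi(\gamma)\le Cx^6\ell.
\end{equation}
The theorem also shows that $\Phi_{P_N}(\gamma)\to\Phi(\gamma)$ uniformly in $x\le0.302$. Hence $\Phi(\gamma)$ is continuous in $\beta$ on this range.

\subsection{Removing the boundary condition}
We now identify $\Phi$ with the quantity in Theorem \ref{main}. The argument follows Lebowitz \cite{lebowitz}.

\begin{lmm}\label{free}
If $\beta\ge0.6$, then $\avg{W_\gamma}_\beta=e^{-\Phi(\gamma)}$ for every nonempty generalized loop $\gamma$.
\end{lmm}
\begin{proof}
Write $[W_\gamma]_\beta:=\inf_\Lambda\ee_\Lambda\chi_\gamma=e^{-\Phi(\gamma)}$. By \eqref{compare}, $\avg{W_\gamma}_\beta\le[W_\gamma]_\beta$. In the free theory on $B_N$, let $\pi_N(\beta)$ be the probability of the event $E_N$ that $\sigma_p=1$ for all $p\in P_N\setminus P_{N-2}$. This event occurs when $O(N^3)$ specified spins equal $1$. Given all the other spins, each spin equals $1$ with probability at least $(1+e^{12\beta})^{-1}$. So $|\log\pi_N(\beta)|\le C(1+\beta)N^3$. On the other hand, for any fixed plaquette $q$,
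\[
\frac d{d\beta}\log\pi_N(\beta)=\sum_{p\in P_N}\bigl(\avg{\sigma_p\mid E_N}_{N,\beta}-\avg{\sigma_p}_{N,\beta}\bigr)\ge|P_N|\bigl([\sigma_q]_\beta-\avg{\sigma_q}_\beta\bigr).
\]
Integrating over a bounded interval and letting $N\to\infty$, we find that $[\sigma_q]_\beta=\avg{\sigma_q}_\beta$ for almost every $\beta$.

Lebowitz's inequality states that for two ferromagnets with couplings $J\ge J'\ge0$,
\[
\avg{\sigma_A}-\avg{\sigma_A}'\ge\bigl|\avg{\sigma_A\sigma_B}\avg{\sigma_B}'-\avg{\sigma_B}\avg{\sigma_A\sigma_B}'\bigr|.
\]
(To see this, take independent samples $\sigma,\sigma'$ and condition on $t=\sigma\sigma'$. Then $\sigma$ is again ferromagnetic, so $\sigma_A(1-t_A)(1\pm t_B)$ has nonnegative mean.) Apply it to the conditioned and the free theory, with $\sigma_A=\sigma_q$ and $\sigma_B=W_\gamma$, and let $N\to\infty$. For almost every $\beta$ the left side tends to zero. For such $\beta$, the ratio $\avg{W_\gamma}_\beta/[W_\gamma]_\beta$ is unchanged when the boundary of a plaquette is added to $\gamma$ modulo $2$. It equals one for the empty loop, and therefore for every generalized loop.

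Finally, given $\beta\ge0.6$, let $\beta'$ increase to $\beta$ through values for which this equality holds. Then
\[
[W_\gamma]_{\beta'}=\avg{W_\gamma}_{\beta'}\le\avg{W_\gamma}_\beta\le[W_\gamma]_\beta,
\]
and the left side tends to the right side by the continuity of $\Phi(\gamma)$.
\end{proof}

\section{Proof of the main result}\label{proofsec}
Fix a nonempty generalized loop $\gamma$ of length $\ell$. The first lemma of this section finds the leading term of $\Phi(\gamma)$. The other two construct the rate $v(\beta)$ and compare $\gamma$ with a straight line.

\begin{lmm}\label{leading}
We have $\Phi(\gamma)\ge x^6\ell/19$ and $|\Phi(\gamma)-2x^6\ell|\le Cx^{10}\ell$.
\end{lmm}
\begin{proof}
It suffices to prove these bounds for $\Phi_\Lambda(\gamma)$, where $\Lambda$ is finite and contains $P(e)$ for all $e\in\gamma$. For $e\in\gamma$, let $A_e$ be the event that $P(e)\subseteq\omega$. Since $P(e)$ is odd, $V$ is disjoint from every $A_e$. Fix $\omega\setminus P(e)$. The group $\mz(\omega)$ for any configuration outside $A_e$ is a proper subgroup of the one for the configuration in $A_e$. Hence
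\begin{equation}\label{star}
\pp_\Lambda\bigl(A_e\mid\omega\setminus P(e)\bigr)\ge\frac{x^6}{x^6+(1-x^6)/2}=\frac{2x^6}{1+x^6}.
\end{equation}
Each set $P(e)$ meets $18$ other sets $P(e')$, in one plaquette each. So $\gamma$ has at least $\ell/19$ edges whose sets $P(e)$ are disjoint, and \eqref{star} gives $\pp_\Lambda(V)\le(1-x^6)^{\ell/19}$. This is the first claim.

For the sharp lower bound we argue as in \cite{bs}. Order the edges of $\gamma$. Let $H_e$ be the event that $A_{e'}$ fails for all $e'$ preceding $e$. Let $H_e'\supseteq H_e$ be the same event restricted to those $e'$ with $P(e')\cap P(e)=\emptyset$. For each of the at most $18$ remaining $e'$, the FKG inequality and \eqref{dom} give $\pp_\Lambda(A_e\cap A_{e'}\mid H_e')\le(2x)^{11}$. So by \eqref{star},
\[
\pp_\Lambda(A_e\mid H_e)\ge\pp_\Lambda(A_e\cap H_e\mid H_e')\ge\frac{2x^6}{1+x^6}-18(2x)^{11}.
\]
Therefore $\Phi_\Lambda(\gamma)\ge\sum_{e\in\gamma}\pp_\Lambda(A_e\mid H_e)\ge(2x^6-Cx^{11})\ell$.

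If $x\ge1/8$, the upper bound follows from \eqref{perim}. So let $x<1/8$. By the FKG inequality,
\[
\Phi_\Lambda(\gamma)\le-\sum_S\log\bigl(1-\pp_\Lambda(S\subseteq\omega)\bigr),
\]
where the sum is over odd circuits. By Lemma \ref{geom} and Corollary \ref{circuits}, at most $C\ell n^4x_*^{-n}$ of them have size $n$. Since $2x<1/4<x_*$, \eqref{dom} shows that those of size at least $10$ contribute at most $Cx^{10}\ell$. The others are the sets $P(e)$ with $e\in\gamma$. It remains to check that
\[
\pp_\Lambda(A_e)=\ee_\Lambda\,x^{|P(e)\setminus F|}\le2x^6+Cx^{10}.
\]

For this we use the bound $\pp_\Lambda(S\subseteq F)\le x^{|S|}$, valid for all closed $S$. The events $F\cap P(e)=\emptyset$ and $P(e)\subseteq F$ each contribute at most $x^6$ to the expectation. The event that $F$ contains a circuit of size at least $10$ meeting $P(e)$ contributes at most $Cx^{10}$. In all other cases $j:=|F\cap P(e)|$ lies between $1$ and $5$, and $F$ contains $j$ disjoint sets $P(e')$ from the $18$ that meet $P(e)$. These cases contribute at most $C\sum_{j=1}^5x^{6j}x^{6-j}\le Cx^{11}$.
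\end{proof}

Let $L$ be the first coordinate axis. Let $M_n$ be the set of plaquettes whose centers have first coordinate strictly between $0$ and $n$, and put $\varphi_n:=\Phi_{M_n}(L)$. This is finite by Theorem \ref{delete}.

\begin{lmm}\label{line}
The limit $v(\beta):=\lim_{n\to\infty}\varphi_n/n$ exists, and $|\varphi_n-v(\beta)n|\le Cx^6$ for all $n\ge1$.
\end{lmm}
\begin{proof}
Delete from $M_{m+n}$ the plaquettes centered on the hyperplane $\{z_1=m\}$. What remains is $M_m$ and a translate of $M_n$, and no $3$-cell has faces in both. The sum of $e^{-\kappa\dist(p,L)}$ over the deleted plaquettes is a finite constant. By Theorem \ref{delete} and \eqref{add},
\[
0\le\varphi_{m+n}-\varphi_m-\varphi_n\le Cx^6.
\]
So $\varphi_n$ is superadditive and $\varphi_n+Cx^6$ is subadditive. By Fekete's lemma the limit exists, and $\varphi_n\le v(\beta)n\le\varphi_n+Cx^6$.
\end{proof}

\begin{lmm}\label{sides}
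We have $|\Phi(\gamma)-v(\beta)\ell|\le Cx^6\sum_{e\in\gamma}\exp(-\kappa r(e))$.
\end{lmm}
\begin{proof}
For $e\in\gamma$, let $Q_e$ be the union of the closed dual cells contained in the closed $\ell^\infty$ ball of radius $r(e)/3$ about the center of $e$. It is either empty or a box with the same center as $e$. For a side $I$, let $X_I:=\bigcup_{e\in I}Q_e$, and let $\Lambda_I$ be the set of plaquettes whose duals lie in $X_I$. Let $L_I$ be the line containing $I$. Consider the open slab between the two hyperplanes perpendicular to $I$ through its endpoints, and let $M_I$ be the set of plaquettes centered in this slab. By symmetry, $\Phi_{M_I}(L_I)=\varphi_{|I|}$.

If $e$ and $e'$ lie on different sides, then $\dist(e,e')\ge\max\{r(e),r(e')\}$. So the sets $X_I$ are disjoint, and no $3$-cell has faces in two different sets $\Lambda_I$. At each endpoint of $I$, the loop $\gamma$ has an edge perpendicular to $I$. Hence for $e\in I$, $r(e)$ is at most the distance from $e$ to either endpoint. It follows that $X_I$ lies in the open slab, so that $\Lambda_I\subseteq M_I$.

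In particular, $X_I$ contains no center of an edge of $L_I\setminus I$. By the definition of $r(e)$, it contains no center of an edge of $\gamma\setminus I$ either. Shrinking the coordinates perpendicular to $I$ retracts $X_I$ onto a finite union of intervals of the line, so $H_2(X_I;\zz_2)=0$. By (P), $\chi_\gamma=\chi_{L_I}$ on the closed subsets of $\Lambda_I$. With $\Lambda:=\bigcup_I\Lambda_I$, \eqref{add} now gives
\begin{equation}\label{split}
\Phi_\Lambda(\gamma)=\sum_I\Phi_{\Lambda_I}(L_I).
\end{equation}

Let $\kappa_0$ be the decay constant in Theorem \ref{delete}. If $e\in I$ and $p\notin\Lambda_I$, then $\dist(p,e)>r(e)/3-1/2$. Therefore
\[
\delta_I:=\sum_{p\notin\Lambda_I}e^{-\kappa_0\dist(p,I)}\le C\sum_{e\in I}\exp(-\kappa r(e)).
\]
For $p\in M_I$ we have $\dist(p,L_I)=\dist(p,I)$. So Theorem \ref{delete} gives
\[
|\Phi(\gamma)-\Phi_\Lambda(\gamma)|\le Cx^6\sum_I\delta_I,\qquad|\Phi_{\Lambda_I}(L_I)-\varphi_{|I|}|\le Cx^6\delta_I.
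\]
Combining these bounds with \eqref{split} and Lemma \ref{line}, we get
\[
|\Phi(\gamma)-v(\beta)\ell|\le Cx^6\sum_I(1+\delta_I).
\]
An end edge of any side has $r(e)=1/2$, so $1+\delta_I\le C\sum_{e\in I}\exp(-\kappa r(e))$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\beta\ge0.6$ and $x=e^{-2\beta}$. By Lemma \ref{free}, $\Phi(\gamma)=-\log\avg{W_\gamma}_\beta$. So \eqref{main1} follows from Lemma \ref{leading}, and \eqref{main2} from Lemma \ref{sides}. For squares, $\ell_*$ stays bounded as $\ell\to\infty$. Applying the two lemmas to large squares therefore shows that $v(\beta)\ge x^6/19>0$.

Each of the three numbers $\Phi(\gamma)$, $2x^6\ell$ and $v(\beta)\ell$ is thus at least $x^6\ell/19$. The bounds \eqref{main3} follow from \eqref{main1}, \eqref{main2} and the inequality
\[
|e^{-a}-e^{-b}|\le\frac{|a-b|}{\min\{a,b\}}\qquad(a,b>0),
\]
after increasing $C_1$.
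\end{proof}

\end{document}
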